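\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title{An elementary proof of the Banakh--Repov\v s theorem on universal meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Repov\v s proved that every manifold modeled on a cube $[0,1]^n$, $n\le\omega$, contains a universal meager $F_\sigma$-set, that this set is unique up to ambient homeomorphism, and that such sets are exactly the complements of dense tame $G_\delta$-sets. We give a short self-contained proof of all three statements, including the controlled form of uniqueness. It uses no decomposition spaces, no annulus theorem, and no theorem of infinite-dimensional topology.
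\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$ and $Q=I^\omega$. Throughout, $X$ is a paracompact Hausdorff space locally homeomorphic to open subsets of $I^n$, where $1\le n\le\omega$. It may have boundary, and need not be compact or separable. Such a space is completely metrizable, and its components are open and second countable.

We use the definitions of \cite{BR}. A map $h$ is \emph{$\U$-small} if each pair $\{x,h(x)\}$ lies in a member of the cover $\U$. A meager $F_\sigma$-set $A\subset X$ is
\begin{itemize}
\item \emph{universal} if every meager subset of $X$ is carried into $A$ by some homeomorphism of $X$;
\item \emph{absorptive} if for every closed nowhere dense $K\subset X$, every open $V\subset X$ and every open cover $\U$ of $V$, some $\U$-small homeomorphism of $V$ carries $K\cap V$ into $A$.
\end{itemize}

A \emph{ball} will always mean a tame closed ball: a set $B\subset X$ with an open neighborhood $O$ such that the pair $(O,B)$ is homeomorphic to $(\R^n,I^n)$ if $n<\omega$, and to $(Q\times[0,\infty),Q\times I)$ if $n=\omega$. A family of sets is \emph{vanishing} if, for every open cover of $X$, those of its members that lie in no element of the cover form a locally finite family. A \emph{tame $G_\delta$-set} is a set
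\[
G=\bigcap_{k\ge0}\bigcup\B_k,
\]
where each $\B_k$ is a disjoint family of balls, each member of $\B_{k+1}$ lies in the interior of a member of $\B_k$, and the family $\bigcup_k\B_k$ is vanishing. Replacing the balls by their interiors, as in \cite{BR}, gives the same set $G$.

\begin{theorem}[Banakh--Repov\v s {\cite{BR}}]
\leavevmode
\begin{enumerate}
\item[(a)] $X$ contains a universal meager $F_\sigma$-set.
\item[(b)] If $A,A'$ are two such sets and $\U$ is an open cover of $X$, then $h(A)=A'$ for some $\U$-small homeomorphism $h$ of $X$.
\item[(c)] For $A\subset X$ the following are equivalent:
\begin{enumerate}
\item[(1)] $A$ is a universal meager $F_\sigma$-set;
\item[(2)] $A$ is absorptive;
\item[(3)] $X\setminus A$ is a dense tame $G_\delta$-set.
\end{enumerate}
\end{enumerate}
In particular, any two dense tame $G_\delta$-sets in $X$ are ambiently homeomorphic by a $\U$-small homeomorphism.
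\end{theorem}

This comprises the statement in the abstract of \cite{BR} and its Theorems 3 and 4.

\subsection*{Previous work}
The uniqueness of absorptive sets is due to West \cite{West} and to Geoghegan and Summerhill \cite{GS}. The latter also constructed such sets in finite dimensions, from universal compacta. As noted in \cite{BR}, their method does not apply to the Hilbert cube.

The only proof of the full theorem that we know is that of \cite{BR}. It applies, infinitely many times, a controlled uniqueness theorem for dense tame \emph{open} sets. That theorem extends Whyburn's and Cannon's characterizations of Sierpi\'nski carpets \cite{Why,Can}, and is a main result of the 45-page paper \cite{BR1}. Its proof uses Bing's shrinking criterion and a theory of liftable homeomorphisms between decomposition spaces. It also needs to carry any small ball exactly onto any nearby one, which in finite dimensions is a form of the annulus theorem. The analogous result for Menger manifolds \cite{BR2} relies on the same decomposition theory.

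\subsection*{What is new}
The contribution of this paper is the proof. Its point is that \emph{balls never have to be matched with other balls}. It is enough to move a null sequence of disjoint balls off one nowhere dense set, and this can be done directly by radial pushes (Proposition~\ref{null}). This move need not even be small: performing it separately inside small balls of the preceding level of a tame $G_\delta$-set gives all the control required (Proposition~\ref{absorb}). These two steps replace both the input from \cite{BR1} and the inductive proof of \cite[Theorem~3]{BR}. The Hilbert cube enters only through Lemma~\ref{cube}, which reduces to a fact about finite-dimensional cubes.

Three ingredients are borrowed, and we prove them too. Shrinking one set without stretching its neighbors (Lemma~\ref{one}) is a classical device going back to Bing \cite{Bing} and Bean \cite{Bean}; see also \cite{MOR}. Lemma~\ref{exist} and the final formal deductions follow \cite{BR}. Proposition~\ref{unique} is the back-and-forth argument of \cite{West,GS}.

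\subsection*{Conventions}
Fix a complete compatible metric $d$ on $X$. A family is \emph{null} if, for each $\e>0$, only finitely many members have diameter $\ge\e$. A family is vanishing if and only if, for each $\e>0$, its members of diameter $\ge\e$ form a locally finite family. (For one direction, use a cover by sets of diameter $<\e$. For the other, given $x$, choose $\e$ so that the $2\e$-neighborhood of $x$ lies in an element of the cover.) Thus null families are vanishing, and vanishing families inside a compact set are null.

A homeomorphism is \emph{supported in} $S$ if it is the identity outside $S$. Compactly supported homeomorphisms are uniformly continuous, so they preserve null families. For homeomorphisms $f,g$ of $X$ put
\[
\hat d(f,g)=\sup_{x\in X}\max\{d(f(x),g(x)),\ d(f^{-1}(x),g^{-1}(x))\}.
\]
If $\sum_k\hat d(h_k,h_{k+1})<\infty$, then $h_k$ and $h_k^{-1}$ converge uniformly to mutually inverse continuous maps, so $\lim h_k$ is a homeomorphism.

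\section{Moving balls off a nowhere dense set}

\begin{lemma}\label{cube}
For every nonempty open $W\subset Q\times I$ there is a homeomorphism $f$ of $Q\times I$ that fixes $Q\times\{1\}$ pointwise and carries $Q\times\{0\}$ into $W$.
\end{lemma}

\begin{proof}
Write $Q\times I=Q'\times C$, where $C=I^m\times I$ consists of the first $m$ coordinates of $Q$ and the last factor. For large $m$, the set $W$ contains $Q'\times W'$, where $W'\subset C$ is a nonempty open box that does not restrict the $m$th coordinate. So $W'$ meets $P=\partial C\setminus(I^m\times\{1\})$. Since $P\cong\R^m$, a compactly supported homeomorphism of $P$ carries the compact set $I^m\times\{0\}$ into $W'\cap P$. Extend it by the identity to $\partial C$, then radially to $C$, and take its product with $\id_{Q'}$.
\end{proof}

The neighborhood $O$ of a ball $B$ has \emph{polar coordinates} $(z,s)\in L\times[0,\infty)$, with $L$ compact. For $n=\omega$ they are given by the definition of a ball, with $L=Q$. For $n<\omega$, take $L=\partial I^n$, choose any $p\in\Int I^n$, and let $(z,s)$ denote the point $p+s(z-p)$. In both cases the sets
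\[
B[t]=\{(z,s):s\le t\}
\]
are compact, and $B=B[1]$.

\begin{lemma}\label{polar}
\leavevmode
\begin{enumerate}
\item[(a)] Every nonempty open subset of $X$ contains a ball.
\item[(b)] If $W\subset X$ is open and dense, then every ball $B$ has polar coordinates in which $B[0]\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<\omega$, part (a) is clear, and for (b) we choose $p$ in $W$. Let $n=\omega$. In (a) we may assume that the open set is an open subset $W$ of $Q\times I\cong Q$. With $f$ as in Lemma~\ref{cube} and $\delta>0$ small, we have $f(Q\times[0,2\delta))\subset W$, and $f(Q\times[0,\delta])$ is a ball. For (b), apply Lemma~\ref{cube} to $W\cap B$, extend $f$ by the identity to $Q\times[0,\infty)$, and change coordinates by $f$.
\end{proof}

\begin{lemma}\label{one}
Let $B$ be a ball, $N$ an open neighborhood of $B$, and $\D$ a null family of compact sets missing $B$. Let $W\subset X$ be open and dense, and let $\e>0$. There is a homeomorphism $g$ of $X$, supported in a compact subset of $N$, such that $g(B)\subset W$ and each $D\in\D$ either is fixed pointwise or satisfies $\diam g(D)<\e$.
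\end{lemma}

\begin{proof}
Take polar coordinates with $B[0]\subset W$. By compactness there is an integer $m\ge2$ such that $B[1/m]\subset W$ and
\[
d\bigl((z,s),(z,s')\bigr)<\e/3\quad\text{whenever } s,s'\le2 \text{ and } |s-s'|\le 3/m.
\]
We push $B[t]$ onto $B[t-1/m]$ successively for $t=1,\,1-1/m,\dots,2/m$.

Suppose that $B$ has been carried onto $B[t]$. The current images of the members of $\D$ form a null family of compact sets missing $B[t]$. So for some $\eta\in(0,1/m)$, the set $B[t+\eta]$ lies in $N$ and misses the finitely many of them that have diameter $\ge\e/3$. Let $\varphi$ be a homeomorphism of $[0,\infty)$ supported in $(t-2/m,\,t+\eta)$ with $\varphi(t)=t-1/m$. The next push is $(z,s)\mapsto(z,\varphi(s))$, extended by the identity. It is supported in $B[t+\eta]$ and moves points by less than $\e/3$. Hence any current image that it disturbs has diameter $<\e/3$ before the push, and diameter $<\e$ after it.

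Let $g$ be the composition of the pushes. Then $g(B)=B[1/m]\subset W$. If $D\in\D$ is disturbed at all, the last push that disturbs it leaves it with diameter $<\e$.
\end{proof}

\begin{proposition}\label{null}
Let $\B$ be a null family of disjoint balls in an open set $V\subset X$, and let $W\subset X$ be open and dense. Then some homeomorphism $h$ of $X$ supported in $V$ carries $\bigcup\B$ into $W$.
\end{proposition}

\begin{proof}
Rescale $d$ so that all members of $\B$ have diameter $<1$. Starting with $h_0=\id$ and $\F_0=\emptyset$, we construct homeomorphisms $h_k$, supported in compact subsets of $V$, and finite families $\F_k\subset\B$ such that
\begin{enumerate}
\item[(i)] $h_k(B)\subset W$ for $B\in\F_k$;
\item[(ii)] $\diam B<2^{-k}$ and $\diam h_k(B)<2^{-k}$ for $B\in\B\setminus\F_k$.
\end{enumerate}

Given $h_k$ and $\F_k$, let $B_1,\dots,B_r$ be the finitely many members of $\B\setminus\F_k$ for which at least one of the two diameters in (ii) is $\ge2^{-k-1}$. Put $\F_{k+1}=\F_k\cup\{B_1,\dots,B_r\}$. By (ii), the balls $h_k(B_i)$ have disjoint open neighborhoods $N_i\subset V$ that miss $h_k(\bigcup\F_k)$ and satisfy
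\begin{equation}\label{small}
\diam N_i<2^{-k},\qquad \diam h_k^{-1}(N_i)<2^{-k}.
\end{equation}
For $i=1,\dots,r$ in turn, apply Lemma~\ref{one} to $h_k(B_i)\subset N_i$, with $\e=2^{-k-1}$ and with $\D$ the family of current images of the members of $\B\setminus\F_{k+1}$. Let $g$ be the composition of the resulting homeomorphisms, and put $h_{k+1}=gh_k$. Then (i) and (ii) hold for $k+1$, and $h_{k+1}=h_k$ on $\bigcup\F_k$.

Since $g$ preserves each $N_i$ and fixes all other points, \eqref{small} gives $\hat d(h_k,h_{k+1})\le2^{-k}$. So $h=\lim h_k$ is a homeomorphism supported in $V$. Each $B\in\B$ has positive diameter, so by (ii) it belongs to some $\F_k$. Then $h(B)=h_k(B)\subset W$.
\end{proof}

\section{Absorptive sets}

\begin{proposition}\label{absorb}
The complement of a dense tame $G_\delta$-set $G=\bigcap_k\bigcup\B_k$ is absorptive.
\end{proposition}

\begin{proof}
As $G$ is a dense $G_\delta$-set, its complement is a meager $F_\sigma$-set. Let $K$, $V$, $\U$ be as in the definition of an absorptive set.

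Each $x\in G$ lies in a unique ball $B_k(x)\in\B_k$ for every $k$. These balls strictly decrease, so by the vanishing property their diameters tend to $0$. For each $x\in G\cap V$, select the first $B_k(x)$ that lies in a member of $\U$. The selected balls form a vanishing family $\C$ that covers $G\cap V$. This family is disjoint: if the balls $B_k(x)$ and $B_l(y)$ selected for $x$ and $y$ meet, with $k\le l$, then $B_k(y)=B_k(x)$, and so $l=k$ by minimality.

Let $C\in\C$, say $C\in\B_k$. The members of $\B_{k+1}$ inside $\Int C$ form a null family that covers $G\cap C$. Proposition~\ref{null}, with $W=X\setminus K$, gives a homeomorphism $h_C$ supported in $\Int C$ such that $h_C(G\cap C)$ misses $K$.

Let $h$ be the bijection of $X$ that equals $h_C$ on each $C\in\C$ and is the identity elsewhere. If we use only the balls $C$ of diameter $\ge\e$, we get a map within $\e$ of $h$, which is continuous by local finiteness. Hence $h$ is continuous, and likewise so is $h^{-1}$. By construction $h(V)=V$ and $h(G\cap V)$ misses $K$. Thus $h^{-1}|V$ is a $\U$-small homeomorphism of $V$ that carries $K\cap V$ into $X\setminus G$.
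\end{proof}

\begin{lemma}\label{exist}
$X$ contains a dense tame $G_\delta$-set.
\end{lemma}

\begin{proof}
Treating the components separately, we may assume that $X$ is second countable. Given a nonempty open set $U$ and $\e>0$, let $U_1,U_2,\dots$ be a base of $U$ consisting of nonempty open sets. At step $i$, if $U_i$ misses all balls chosen so far, use Lemma~\ref{polar}(a) to choose a ball in $U_i$ of diameter $<2^{-i}\e$. This yields a countable disjoint family of balls in $U$ whose union is dense in $U$. The union of their interiors is then also dense in $U$.

Do this with $U=X$ and $\e=1$ to get $\B_0$. To get $\B_{k+1}$, do it for each $j$ in the interior of the $j$th ball of $\B_k$, with $\e=2^{-k-j}$. The family $\bigcup_k\B_k$ is null, and $\bigcap_k\bigcup\B_k$ is dense by Baire's theorem.
\end{proof}

\begin{proposition}[West; Geoghegan--Summerhill]\label{unique}
If $A,A'\subset X$ are absorptive and $\U$ is an open cover of $X$, then $h(A)=A'$ for some $\U$-small homeomorphism $h$ of $X$.
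\end{proposition}

\begin{proof}
Take a locally finite partition of unity $(\psi_i)$ subordinate to $\U$, and add $\sum_i|\psi_i(x)-\psi_i(y)|$ to $d(x,y)$. The metric stays complete and compatible, and now any two points at distance $\le1$ lie in a common member of $\U$.

Call $(f,F)$ a \emph{stage} if $f$ is a homeomorphism of $X$, the set $F$ is closed in $X$, and $F\subset A$, $f(F)\subset A'$. A stage $(f',F')$ is an \emph{$\e$-extension} of $(f,F)$ if $F'\supset F$, $f'|F=f|F$ and $\hat d(f,f')\le\e$.

We claim that for every closed nowhere dense $K\subset A$ and every $\e>0$, each stage $(f,F)$ has an $\e$-extension with $K\subset F'$. Consider the compatible metric
\[
\rho(x,y)=\max\{d(x,y),\ d(f^{-1}(x),f^{-1}(y))\}.
\]
Cover $V=X\setminus f(F)$ by open sets $U\subset V$ with $\diam_\rho U\le\min\{\e,\rho(U,f(F))\}$, where the distance to the empty set is $\infty$. Since $A'$ is absorptive, some homeomorphism $g$ of $V$, small with respect to this cover, carries $f(K)\cap V$ into $A'$. Both $g$ and $g^{-1}$ move each point $x$ a $\rho$-distance of at most $\min\{\e,\rho(x,f(F))\}$. So $g$ extends by the identity to a homeomorphism of $X$, and $(gf,F\cup K)$ is the required extension.

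The notions of stage and extension are symmetric under exchanging $A$ with $A'$ and $(f,F)$ with $(f^{-1},f(F))$. So for every closed nowhere dense $K'\subset A'$ there is also an $\e$-extension with $K'\subset f'(F')$.

Both $A$ and $A'$ are countable unions of closed nowhere dense sets. Start with $(f_0,F_0)=(\id,\emptyset)$ and alternate the two kinds of extension, with $\e=\frac12,\frac14,\dots$, to obtain stages $(f_k,F_k)$ with $\bigcup_kF_k=A$ and $\bigcup_kf_k(F_k)=A'$. The homeomorphism $h=\lim f_k$ agrees with $f_k$ on $F_k$, so $h(A)=A'$. It is $\U$-small because $\hat d(h,\id)\le1$.
\end{proof}

\section{Proof of the Theorem}

By Lemma~\ref{exist} and Proposition~\ref{absorb}, there is an absorptive set $A_0$ whose complement is a dense tame $G_\delta$-set. It is immediate from the definitions that properties (1)--(3) are invariant under homeomorphisms of $X$, and that a meager $F_\sigma$-set containing an absorptive set is absorptive.

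\smallskip
$(3)\Rightarrow(2)$. This is Proposition~\ref{absorb}.

$(2)\Rightarrow(3)$. By Proposition~\ref{unique}, a homeomorphism of $X$ carries $A_0$ onto $A$.

$(2)\Rightarrow(1)$. Any meager set lies in a meager $F_\sigma$-set $M$. The set $A\cup M$ is absorptive, so by Proposition~\ref{unique} a homeomorphism of $X$ carries it onto $A$.

$(1)\Rightarrow(2)$. The set $A$ contains $h(A_0)$ for some homeomorphism $h$ of $X$, and $h(A_0)$ is absorptive.

\smallskip
This proves (c). Now $A_0$ witnesses (a), and (b) is Proposition~\ref{unique}. \qed

\subsection*{Remark}
In the separable case, the proof used only that $X$ is a Polish space in which every nonempty open set contains a ball. Since balls are never matched, they need not have the same dimension. The theorem therefore holds in every Polish space in which the points with a neighborhood homeomorphic to an open subset of some $I^n$, $1\le n\le\omega$, are dense; here balls of all dimensions are allowed in (3). This includes all compact polyhedra without isolated points.

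\begin{thebibliography}{99}

\bibitem{BR} T.~Banakh and D.~Repov\v s, \emph{Universal meager $F_\sigma$-sets in locally compact manifolds}, Comment. Math. Univ. Carolin. \textbf{54} (2013), 179--188; arXiv:1302.5653.

\bibitem{BR1} T.~Banakh and D.~Repov\v s, \emph{Universal nowhere dense subsets of locally compact manifolds}, Algebr. Geom. Topol. \textbf{13} (2013), 3687--3731; arXiv:1302.5651.

\bibitem{BR2} T.~Banakh and D.~Repov\v s, \emph{Universal nowhere dense and meager sets in Menger manifolds}, arXiv:1302.5656.

\bibitem{Bean} R.~J.~Bean, \emph{Decompositions of $E^3$ with a null sequence of starlike equivalent non-degenerate elements are $E^3$}, Illinois J. Math. \textbf{11} (1967), 21--23.

\bibitem{Bing} R.~H.~Bing, \emph{Upper semicontinuous decompositions of $E^3$}, Ann. of Math. (2) \textbf{65} (1957), 363--374.

\bibitem{Can} J.~W.~Cannon, \emph{A positional characterization of the $(n-1)$-dimensional Sierpi\'nski curve in $S^n$ $(n\ne4)$}, Fund. Math. \textbf{79} (1973), 107--112.

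\bibitem{GS} R.~Geoghegan and R.~R.~Summerhill, \emph{Pseudo-boundaries and pseudo-interiors in Euclidean spaces and topological manifolds}, Trans. Amer. Math. Soc. \textbf{194} (1974), 141--165.

\bibitem{MOR} J.~Meier, P.~Orson and A.~Ray, \emph{Null, recursively starlike-equivalent decompositions shrink}, Glasgow Math. J., published online 2022.

\bibitem{West} J.~E.~West, \emph{The ambient homeomorphy of an incomplete subspace of infinite-dimensional Hilbert spaces}, Pacific J. Math. \textbf{34} (1970), 257--267.

\bibitem{Why} G.~T.~Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}
\end{document}
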